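# The Breakdown Exponent of the Random Resistor cum Tunnelling-bond Network and its Sharp Correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study dielectric breakdown in the random resistor cum tunnelling-bond network on the square lattice, where simulations gave a breakdown exponent $t_B\simeq1.42$ and suggested a new critical behaviour. We prove that the breakdown field is of order $1/\xi$, where $\xi$ is the correlation length, so that $t_B=\nu$. More precisely, the ratio of the breakdown voltage to that of the usual minimum-gap model tends to one at the threshold. Its excess over one is, up to constant factors, $\xi^2$ times the eight-arm probability at scale $\xi$. With the arm exponents given by the recently announced conformal invariance of square-lattice percolation, $t_B=4/3$ and the excess is $(p_c-p)^{13/3+o(1)}$.

## Introduction

A random mixture of metal and insulator does not conduct at weak fields when the metallic fraction $p$ is below the percolation threshold $p_c$. It begins to conduct at a breakdown voltage $V_B$, when enough insulating gaps have given way to complete a path. For a large sample of side $L$, the breakdown field $E_B=\langle V_B\rangle/L$ vanishes at the threshold, and the breakdown exponent is defined by
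$$E_B\sim(p_c-p)^{t_B}.\tag{1}$$

The usual theory relates $V_B$ to the *minimum gap* $g$, the least number of insulating bonds on a path between the electrodes [2, 3]. Chayes, Chayes and Durrett [4] proved that in two dimensions $g/L$ is of order $1/\xi$, where $\xi\sim(p_c-p)^{-\nu}$. For site percolation on the triangular lattice, Yao [5] showed that the gap per correlation length converges to a constant independent of direction. Both results concern models in which every insulating element may be crossed.

In the random resistor cum tunnelling-bond network (RRTN) of Kar Gupta and Sen, only a gap of one bond between two metallic bonds may conduct. Near $p_c$ this forbids about one site in sixteen, in a correlated way, so the results above do not apply. In [1] these authors showed by example that the breakdown path can differ from the minimum-gap path. They estimated $t_B\simeq1.42$ and argued that this might be a true departure from $\nu=4/3$, towards directed percolation. They also proposed a comparison with the usual model in which all dielectrics are reversible.

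We carry out this comparison rigorously. The two models have the same exponent and the same amplitude, and we determine their difference up to constant factors. To our knowledge neither the exponent of the RRTN nor the size of this difference was previously established.

Some of the methods have precedents. The block estimates follow [4]. Detours of random radius are used in [6]. Summation over the scales at which extra arms appear is a familiar device, see for example [7]. Our lower bound is a resampling argument in the spirit of van den Berg and Kesten [8], which here has to be uniform near the threshold.

## The Model

The sample is the square lattice on $\{0,\dots,L\}\times\mathbb Z/L\mathbb Z$, periodic across the field. Its end rings $S$ and $S'$ are the electrodes and consist of ohmic bonds. Every other bond is independently ohmic (*open*) with probability $p$ and *vacant* otherwise. A site is *isolated* if all its bonds are vacant.

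A vacant bond is a tunnelling bond ($t$-bond) if neither of its ends is isolated. The other vacant bonds never conduct. The current in a $t$-bond is a continuous, odd, non-decreasing function of the voltage drop, and it vanishes exactly on $[-v_g,v_g]$. The breakdown voltage $V_B$ is the largest applied voltage at which no current flows.

The *cost* of a path is its number of vacant bonds. A path is *admissible* if it has no isolated site. Let $g(X,Y)$ be the least cost of a path from $X$ to $Y$, and $n(X,Y)$ the least cost of an admissible one. Put $g=g(S,S')$ and $n=n(S,S')$. As in [1], the average $\langle\cdot\rangle$ is over configurations with $n<\infty$.

The following minimal-path principle is known for threshold networks [9] and is stated informally in [1].

**Lemma 1.** $V_B=v_gn$.

*Proof.* Let $\phi$ solve Kirchhoff's equations at applied voltage $V$, with bond currents $i_e$ signed like the drops $\nabla_e\phi$. If $V\le v_gn$, put $\psi(x)=\min\{V,v_gn(S,x)\}$. This has the same boundary values as $\phi$, so $\sum_e i_e(\nabla_e\phi-\nabla_e\psi)=0$. The drop of $\psi$ is zero on open bonds and at most $v_g$ on $t$-bonds. Hence every term with $i_e\ne0$ is positive, and no current flows.

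Conversely, if the total current is zero, then $\sum_e i_e\nabla_e\phi=0$, so all $i_e$ vanish. Adding the drops along a cheapest admissible path gives $V\le v_gn$. ∎

In the same way, $v_gg$ is the breakdown voltage when *every* vacant bond is a reversible $t$-bond.

Distances are in the sup norm. Let $\Lambda_r(z)$ be the box of radius $r$ about $z$. The annulus $A_z(r,R)$ consists of the bonds of $\Lambda_R(z)$ that are not in $\Lambda_r(z)$. Circuits in an annulus always surround its centre. A *dual path* moves from face to face across vacant bonds, and an *arm* is a crossing of an annulus.

Let $\pi_{2q+2}(r,R)$ be the probability that $A(r,R)$ has two open arms, with $q$ bond-disjoint dual arms in each of the two sectors between them. It is $1$ if $R\le r$. We fix a large power of two $r_0$ and write $\pi_j(R)=\pi_j(r_0,R)$. The constants $c,C$ are positive and independent of $p$ and $L$, and $\asymp$ means equality up to such constants.

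**Theorem.** *There is $p_0<p_c=1/2$ such that, for every $p\in(p_0,p_c)$ and all sufficiently large $L$,*
$$\frac{\langle g\rangle}{L}\asymp\frac1\xi,\tag{2}$$
$$c\,\xi^2\pi_8(\xi)\;\le\;\frac{\langle V_B\rangle}{v_g\langle g\rangle}-1\;\le\;C\,\xi^2\pi_8(\xi).\tag{3}$$

Equation (2) is the result of [4], which we recover for our geometry. The new statement is (3).

We use the Harris, BK and Reimer inequalities, and the following standard facts [10, 11, 12] (for bond percolation see [11, §8.1]). They hold uniformly in $p$, at scales up to any fixed multiple of $\xi$ unless stated otherwise. They are valid for bond-disjoint and for site-disjoint arms.

- **(P1)** A rectangle of bounded aspect ratio has an open lengthwise crossing with probability bounded below. The probability of an open crossing of $A(r,2r)$ tends to zero as $r/\xi\to\infty$.
- **(P2)** For $r_0\le r\le s\le R$, we have $\pi_j(r,R)\asymp\pi_j(r,s)\pi_j(s,R)$ and $\pi_j(r,R)\ge c(r/R)^C$. These probabilities are comparable to their values at $p_c$. Prescribing separated landing intervals at both ends, and continuing the arms through disjoint corridors of bounded aspect ratio, costs a bounded factor.
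- **(P3)** $\pi_6(r,R)\le C(r/R)^{2+c}$. This is the universal five-arm exponent $2$ combined with Reimer's inequality.

Since $\pi_8\le\pi_6$, both bounds in (3) tend to zero as $p\uparrow p_c$.

We also use planar duality: if every path between two opposite sides of a region costs at least $k$, then $k$ bond-disjoint dual paths join the other two sides. By (P1) and BK there is therefore $\theta<1$ with the following property. If $W$ is the least cost of a circuit in $A(r,2r)$, or of a lengthwise crossing of a $3r\times r$ rectangle, then
$$\mathbb P(W\ge k)\le\theta^k.\tag{4}$$

## Calculation of the Breakdown Exponent in the RRTN

We prove (2) and the upper bound in (3). The plan is to repair a minimum-gap path at its isolated sites, and to show that very few of these are unavoidable.

**Blocks.** Cut the sample into blocks with sides between $b$ and $2b$. Suppose that each block is *bad* on an event of probability at most $\delta_0$, determined by the bonds within $20b$ of it. If $\delta_0$ is a small absolute constant, then
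$$\mathbb P(\text{a given block lies in a connected set of $k$ blocks, at least half of them bad})\le e^{-k}.\tag{5}$$
Indeed, there are at most $C^k$ choices of the set and its bad half, and each bad half contains $k/C$ independent blocks.

Now call a block bad if an open path of random bonds leads from it to distance $b$. By (P1) we may choose a power of two $b=\lambda\asymp\xi$ for which (5) holds.

A path that meets more than a fixed number of blocks has a vacant bond within $\lambda$ of each good block that it meets. Hence, except with probability $Ce^{-k}$,
$$\text{every path from a given block that meets $k'\ge k$ blocks costs at least }ck'.\tag{6}$$

**Lemma 2.** For large $L$, $\mathbb Eg\asymp L/\lambda$. A cheapest path from $S$ to $S'$ meets at most $CL/\lambda$ blocks on average.

*Proof.* Gluing cheapest crossings of $CL/\lambda$ rectangles and using (4) gives $\mathbb Eg\le CL/\lambda$. Every path between the electrodes meets at least $cL/\lambda$ blocks. The other two claims follow from (6), summed over the starting blocks. ∎

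**Detours.** Call two sites $*$-adjacent if they are at distance one. For an isolated site $v$, let $R_v$ be the radius about $v$ of its $*$-connected cluster of isolated sites. Set $R_v=r_0$ if this radius is smaller than $r_0$, or if $v$ is not isolated.

**Lemma 3.** For $p\ge0.45$, $\mathbb P(R_v\ge r)\le Ce^{-cr}$. If $L$ is large, all $R_v\le\log^2L$, and $\Gamma$ is a cheapest path from $S$ to $S'$, then
$$n\le g+C\sum_{v\in\Gamma\ \mathrm{isolated}}R_v^2.\tag{7}$$

*Proof.* In a shortest $*$-path of isolated sites, only consecutive sites are adjacent. There are at most $8\cdot5^r$ such paths of $r$ sites starting at $v$, and each requires at least $3r$ vacant bonds. Since $5(0.55)^3<1$, the first claim follows.

The exterior $*$-boundary of a finite $*$-connected set is connected in the lattice [13, Lemma 2.23]. For the cluster of $v$, this boundary has at most $CR_v^2$ sites, and none is isolated. Take the first isolated site of $\Gamma$, and replace the part of $\Gamma$ between its first and last visits to that cluster by a path in the boundary. Repeating this gives (7). ∎

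The condition on the $R_v$ fails with probability smaller than every power of $1/L$, and all finite costs are at most $CL^2$. Restricting averages to this condition, or to $n<\infty$, therefore changes them by $o(1)$. In particular, Lemma 2 gives (2).

**Arms.** Write $g_A$ for the least cost within $A=A(r,R)$. Let $\mathcal Q_q(r,R)$ be the event that some $a,b\in\partial\Lambda_R$ satisfy
$$g_A(a,b)\ge g_A(a,\partial\Lambda_r)+g_A(b,\partial\Lambda_r)+q.$$
In words, short-circuiting the inner box saves at least $q$. For $R\le r$ this is taken to be the sure event.

**Lemma 4.** For $q=2,3$ and powers of two $r_0\le r<R\le\lambda$,
$$\mathbb P(\mathcal Q_q(r,R))\le C\pi_{2q+2}(r,R).$$

*Proof.* Let $\alpha,\beta$ be cheapest paths in $A$ from $\partial\Lambda_r$ to $a$ and to $b$. Put $\rho_i=2^ir$, with $\rho_N=R$. Let $k_i$ be the total cost of $\alpha$ and $\beta$ up to their first arrivals at $\partial\Lambda_{\rho_i}$, so that $0=k_0\le k_1\le\cdots$. By the defining inequality, any path in $A$ that joins $\alpha$ to $\beta$ at or after these arrivals costs at least $q+k_i$. This has two consequences.

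First, every circuit in $A(\rho_j,\rho_{j+1})$ costs at least $k_j$. By (4) this has probability at most $\theta^{k_j}$.

Second, suppose that $k_i=k_j=k$ with $i<j$. Then $\alpha$ and $\beta$ contain two disjoint open arms of $A(\rho_i,\rho_j)$. By duality, each sector between them contains $q+k$ bond-disjoint dual arms. By Reimer's inequality this has probability at most $\pi_{2q+2}(\rho_i,\rho_j)\theta^{k(j-i)}$.

Fix the sequence $(k_0,\dots,k_{N-1})$, and let $\ell_k$ be the number of its terms equal to $k$. On each maximal interval of constancy $[i,j]$, apply the second bound to $A(\rho_i,\rho_j)$ and the first to $A(\rho_j,\rho_{j+1})$. All these annuli are bond-disjoint. By (P2), the sequence has probability at most
$$C\pi_{2q+2}(r,R)\prod_{k\ge1:\ \ell_k>0}C\theta^{k\ell_k}.$$
The numbers $(\ell_k)_{k\ge1}$ determine the sequence. Summing over them gives the finite factor $\prod_{k\ge1}\bigl(1+C\sum_{\ell\ge1}\theta^{k\ell}\bigr)$. ∎

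Call an isolated site $u$ a *$d$-neck* if it lies on a path that has both ends on $\partial\Lambda_d(u)$ and is cheapest within $\Lambda_d(u)$. The two vacant bonds at $u$ force $\mathcal Q_2$ around $u$. So for $d\le\lambda$,
$$\mathbb P(u\text{ is a $d$-neck})\le Cd^{-2-c}.\tag{8}$$

Call a path *best* if it is cheapest and, among cheapest paths, has the fewest isolated sites. Subpaths of best paths are best. Let $\mathcal P_v(R)$ be the event that $v$ is isolated and lies on a path that has both ends on $\partial\Lambda_R(v)$ and is best within $\Lambda_R(v)$. This event depends only on $\Lambda_{R+1}(v)$, and it decreases with $R$.

**Lemma 5.** For every power of two $r\ge r_0$,
$$\mathbb P(\mathcal P_v(\lambda),\,R_v\ge r)\le Ce^{-cr}\pi_8(\lambda).$$

*Proof.* For $r\ge\lambda$, use Lemma 3 and the lower bound in (P2). Now let $r\le R\le\lambda$, with $v$ as origin and all radii powers of two. Let $\mathcal X(\rho)$ be the event that there is a $(\rho/4)$-neck $u$ with $\rho\le|u|<2\rho$. By (8), $\mathbb P(\mathcal X(\rho))\le C\rho^{-c}$.

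We claim that if $\mathcal P_v(R)$ occurs, and no $\mathcal X(\rho)$ with $s\le\rho\le R/4$ occurs, then $\mathcal Q_3(s,R/4)$ occurs. We may assume $s<R/4$. Follow the best path from $v$ in both directions to its first points $a,b$ on $\partial\Lambda_{R/4}$. With $A=A(s,R/4)$, the part from $a$ to $b$ costs at least
$$g_A(a,\partial\Lambda_s)+g_A(b,\partial\Lambda_s)+2.$$
If $\mathcal Q_3(s,R/4)$ fails, some path in $A$ from $a$ to $b$ costs no more than this. Substituting it gives another cheapest path in $\Lambda_R$. Since the original was best and contained $v$, the substitute contains an isolated site. That site is a neck realizing one of the excluded events $\mathcal X(\rho)$, which proves the claim.

Thus, on $\mathcal P_v(R)\cap\{R_v\ge r\}$, there are two possibilities. One is that $\mathcal Q_3(2r,R/4)$ occurs, which is independent of $\{R_v\ge r\}$. The other is that there is a largest $\rho\in[2r,R/4]$ for which $\mathcal X(\rho)$ occurs. In that case the events
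$$\mathcal P_v(\rho/2)\cap\{R_v\ge r\},\qquad\mathcal X(\rho),\qquad\mathcal Q_3(4\rho,R/4)$$
all occur, and they depend on disjoint sets of bonds.

Put $F(R)=\mathbb P(\mathcal P_v(R),R_v\ge r)/\pi_8(R)$. Lemma 4 and (P2) give
$$F(R)\le C\,\frac{\mathbb P(R_v\ge r)}{\pi_8(r)}+C\sum_{r\le\rho<R}\rho^{-c}F(\rho).$$
The product of $1+C\rho^{-c}$ over all powers of two converges. Iteration therefore gives $F(\lambda)\le C\,\mathbb P(R_v\ge r)/\pi_8(r)\le Ce^{-cr}$. ∎

**The upper bound.** Let $\Gamma$ be a best path from $S$ to $S'$, chosen by a fixed rule. It remains to show that $\Gamma$ is not unduly attracted to the rare sites of Lemma 5.

Fix $r\le\log^2L$, put $s=\max(r,\lambda)$, and let $v$ be farther than $5\log^2L$ from the electrodes. Let $g^\circ$ be the least cost of a path from $S$ to $S'$ that avoids $\Lambda_{4s}(v)$, and define
$$\mathcal G=\{g(S,\Lambda_{2s}(v))+g(\Lambda_{2s}(v),S')<g^\circ\}.$$
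If $v$ is an isolated site of $\Gamma$, both $\mathcal P_v(\lambda)$ and $\mathcal G$ occur. The event $\mathcal G$ does not depend on the bonds of $\Lambda_{2s}(v)$, so it is independent of the event in Lemma 5.

Let $\mathcal O$ be the event that $A_v(2s,4s)$ contains an open circuit. By (P1) and Harris' inequality, $\mathbb P(\mathcal O)\ge e^{-Cs/\lambda}$. Given the bonds outside $\Lambda_{4s}(v)$, the value $g^\circ$ is fixed and both $\mathcal G$ and $\mathcal O$ are increasing. Hence $\mathbb P(\mathcal G\cap\mathcal O)\ge\mathbb P(\mathcal G)\mathbb P(\mathcal O)$. On $\mathcal G\cap\mathcal O$, the circuit joins the two paths in the definition of $\mathcal G$ at no cost, so $g<g^\circ$. Therefore
$$\mathbb P(\mathcal G)\le e^{Cs/\lambda}\,\mathbb P(\Gamma\text{ meets }\Lambda_{4s}(v)).$$
By Lemma 2, the probabilities on the right sum over $v$ to at most $Cs^2L/\lambda\le Cr^2\lambda L$.

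Within $5\log^2L$ of the electrodes, $\Gamma$ has $O(\log^2L)$ isolated sites. This is because its part up to the last visit to the zone near $S$ costs no more than a straight segment, and similarly at $S'$. These sites contribute $O(\log^6L)$ to (7). Summing over powers of two $r$, we obtain, for large $\lambda$ and then large $L$,
$$\langle n-g\rangle\le C\lambda L\,\pi_8(\lambda)\sum_r r^4e^{-cr+Cr/\lambda}+O(\log^6L)\le C\lambda L\,\pi_8(\lambda).\tag{9}$$
With Lemma 1 and (2), this is the upper bound in (3). In particular,
$$E_B\asymp v_g/\xi,\qquad\text{so that}\qquad t_B=\nu.$$

## Calculation of the Correction Exponent

We now prove the lower bound in (3), by finding shortcuts that the RRTN path is not allowed to take. Let $m$ be a large constant, and put $M=m^3$, $K=m^5$ and $D=11m^2$.

**Gates.** An isolated site $v$ is a *gate* if $n<\infty$ and it has two opposite neighbours $u_1,u_2$ such that:

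1. every path from $u_1$ to $u_2$ that avoids $v$ costs at least $3$;
2. $n(u_1,u_2)\le D$;
3. every cheapest admissible path from $S$ to $S'$ meets the open clusters of both $u_1$ and $u_2$.

**Lemma 6.** $n-g\ge\#\{\text{gates}\}/(3D^2)$.

*Proof.* Fix a cheapest admissible path. Its vacant bonds cut it into open stretches numbered $0,\dots,n$, which lie in distinct clusters. Each gate determines two stretches $i<j$, with $3\le j-i\le D$. By property 1, distinct gates determine distinct pairs.

Each interval $[i,j]$ overlaps at most $2D^2$ others, so we can select a fraction $1/(3D^2)$ of them with disjoint interiors. On each selected interval, reroute the path through the gate at cost $2$. Each rerouting saves at least one bond. ∎

**Regular boxes.** Call a box of radius at most $10K\lambda$ *regular* if:

- **(R1)** every annulus $A_z(k\lambda,2k\lambda)$ in it, with integer $k\ge m$, contains an admissible circuit of cost at most $mk$;
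- **(R2)** every path in it of diameter at least $k\lambda$, with $k\ge m/4$, costs at least $c_1k$.

Here $c_1$ is supplied by (6) and does not depend on $m$. Sub-boxes of a regular box are regular.

**Lemma 7.** If $m$ is large enough, and then $\lambda$ is large enough, a box fails to be regular with probability at most $\delta_0$.

*Proof.* By (6), (R2) fails with probability at most $CK^2e^{-cm}$.

By (4), except with probability $CK^2e^{-cm}$, all $3\lambda\times\lambda$ and $\lambda\times3\lambda$ rectangles of a grid of mesh $\lambda$ in the box have lengthwise crossings of cost at most $m/C_1$. For a suitable absolute constant $C_1$, these crossings give a circuit of cost at most $mk$ in the middle third of each annulus in (R1).

Put $d=\lfloor\lambda/8m\rfloor$. By (8), the box contains no $d$-neck, except with probability $CK^2\lambda^2d^{-2-c}$. This tends to zero as $\lambda\to\infty$.

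Widen the middle third by $2d$ on both sides, $mk+1$ times. It remains inside the annulus. The least cost of a circuit is a non-increasing, non-negative integer that starts at $mk$ or less, so it is unchanged at some step. Take a cheapest circuit from just before that step. For each of its sites $u$, its arc through $u$ in $\Lambda_d(u)$ is cheapest within that box, since a replacement there preserves the winding number. An isolated site on it would thus be a $d$-neck. So the circuit is admissible. ∎

**Tracks.** A *track* is an L-shaped lattice path whose two legs have lengths that are odd multiples of $M\lambda/2$. We cut it into *pieces* of length $M\lambda$, so that the corner is the midpoint of a piece, and we allow at most $3m^2$ pieces.

For a set $I$, let $I^+$ be its $2m\lambda$-neighbourhood. When $n<\infty$, define the gain
$$G(I)=n-n(S,I^+)-n(I^+,S').$$
It increases with $I$, and may be $-\infty$.

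Let $I_1$ be the union of the first few pieces of a track, $I_2$ the next piece, and $v$ their common endpoint. Put $I=I_1\cup I_2$. Call $v$ *favourable* for $(I_1,I_2)$ if $n<\infty$, the box $\Lambda_{5K\lambda}(v)$ lies in the sample and is regular, and
$$G(I)>\max\{G(I_1),G(I_2),0\}+33m^2.\tag{10}$$
For a given $v$, the number of possible pairs $(I_1,I_2)$ is bounded in terms of $m$.

**Lemma 8.** For large $m$ and $L$, the mean number of sites that are favourable for some pair is at least $c\lambda L$, where $c$ depends on $m$.

*Proof.* Apply (5) to blocks of side $K\lambda$ in the middle third of the sample. Call a block bad if the box of radius $10K\lambda$ about its centre is not regular. With probability tending to one, a cheapest admissible path then has at least $cL/(K\lambda)$ points $x$, mutually $20K\lambda$ apart, for which $\Lambda_{7K\lambda}(x)$ is regular.

Fix such an $x$, and let $y$ be the first later point of the path at distance $K\lambda$. By (R2), the part from $x$ to $y$ costs at least $c_1K$. Choose a shortest track through $x$ and $y$, and translate it by any $t\in\Lambda_\lambda(0)$. Its neighbourhood still contains $x$ and $y$, so its gain is at least $c_1K$.

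A single piece has gain at most $m^4\le c_1K/2$, because (R1) surrounds its neighbourhood by an admissible circuit of cost at most $mM$.

Let $G_j$ be the gain of the first $j$ pieces. The sequence $\max(G_j,c_1K/2)$ starts at $c_1K/2$ and reaches $c_1K$ within $3m^2$ steps. One increment is therefore at least $c_1m^3/6>33m^2$. At that step (10) holds, so the corresponding junction is favourable.

Different $t$ give different junctions, since the junctions of one track are at least $M\lambda/2$ apart. Each $x$ thus yields at least $\lambda^2$ favourable sites, all within $2K\lambda$ of $x$. ∎

**Lemma 9.** For every $v$ and every pair $(I_1,I_2)$,
$$\mathbb P(v\text{ is a gate})\ge c\,\pi_8(\lambda)\,\mathbb P(v\text{ is favourable for }(I_1,I_2)),$$
where $c$ depends on $m$.

*Proof.* The track is straight within $M\lambda/2$ of $v$. Let $u_i$ be the neighbour of $v$ on $I_i$, and put $B=\Lambda_\lambda(v)$. Let the corridor $U_i$ consist of the bonds not in $B$ with both ends within $\lambda/2$ of $I_i$. Define corridors $W_\pm$ in the same way from the two segments of length $m\lambda$ that leave $v$ perpendicular to the track. The four corridors are disjoint.

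Let $E$ be the event that:

- $v$ is isolated;
- for $i=1,2$, an open path in $B\cup U_i$ joins $u_i$ to the far end of $U_i$;
- on each side of the track, three bond-disjoint dual paths in $B\cup W_\pm$ join the faces at $v$ on that side to the far end of $W_\pm$, without crossing $u_1v$ or $vu_2$.

Then $\mathbb P(E)\ge c\pi_8(\lambda)$. To see this, use (P2) to land the eight arms of $A_v(r_0,\lambda)$ on the appropriate sides and continue them along the corridors. Inside $\Lambda_{r_0}(v)$, open two paths from $u_1,u_2$ to the open arms and make every other bond vacant, which costs a bounded factor. There is room for three dual paths on each side, since each side offers four exits from the faces at $v$.

*A coupling.* We couple a configuration $\omega$ of law $\mathbb P$ with a configuration $\omega'$ of law $\mathbb P(\cdot\mid E)$. First sample $\omega'$ in $B$, independently of $\omega$. Given this, $E$ imposes separate conditions on the four corridors, increasing on $U_1,U_2$ and decreasing on $W_\pm$. By Harris' inequality we can arrange $\omega'\le\omega$ on $W_\pm$.

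In $U_i$, reveal one bond at a time the $\omega'$-cluster $H_i$ of $u_i$ in $B\cup U_i$, using the same uniform variable for a bond in both configurations. By Harris' inequality, each revealed bond has conditional probability at least $p$ of being open in $\omega'$. Once $H_i$ is complete, the condition on $U_i$ is met, and we copy the unrevealed bonds from $\omega$. Thus $\omega'\ge\omega$ on $U_i$, and every changed bond of $U_i$ has both ends in $H_i$.

Everywhere else put $\omega'=\omega$. It suffices to show that if $v$ is favourable in $\omega$, then it is a gate in $\omega'$. Primes will denote costs in $\omega'$.

*Property 1.* Suppose that a self-avoiding path $\sigma$ from $u_1$ to $u_2$ avoids $v$ and has $\omega'$-cost at most $2$. At distance $2\lambda$ or more from $I$ we have $\omega'\le\omega$. By (R2), and since $c_1m/4>2$, the path $\sigma$ stays within $m\lambda/2$ of $I$.

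This neighbourhood of $I$ is simply connected and does not contain the far ends of $W_\pm$. So the circuit formed by $\sigma$ and $u_2vu_1$ does not enclose those ends. It does enclose the faces at $v$ on one side. The three dual paths starting there must cross $\sigma$ at three distinct vacant bonds, a contradiction.

*Property 2.* By (R1), $A_v(11m\lambda,22m\lambda)$ contains an $\omega$-admissible circuit of cost at most $D$. Outside $\Lambda_{(m+1)\lambda}(v)$ we have $\omega'\ge\omega$, so the circuit remains admissible and costs no more. It meets both $H_1$ and $H_2$. Hence $n'(u_1,u_2)\le D$.

*Property 3.* Take an $\omega$-cheapest admissible path from $S$ to $I^+$, stopped on first arrival. It is unchanged in $\omega'$, and it ends within $2m\lambda$ of some $z\in I$.

If $|z-v|\le8m\lambda$, this path crosses the circuit just used. Otherwise it crosses the circuit supplied by (R1) in $A_z(3m\lambda,6m\lambda)$. That circuit avoids $\Lambda_{(m+1)\lambda}(v)$, so it too is admissible in $\omega'$ with cost at most $D$. It meets $H_1\cup H_2$, because $H_i$ passes within $2\lambda$ of every point of $I_i$ and has diameter at least $(M/2-1)\lambda$.

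The same argument applies from $S'$. Joining $H_1$ to $H_2$ by Property 2 gives
$$n'\le n-G(I)+33m^2.\tag{11}$$

Now consider an $\omega'$-admissible path from $S$ to $S'$ that avoids $H_2$. Every changed bond either has both ends in $H_2$ or lies well inside $I_1^+$. The parts of the path before its first and after its last visit to $I_1^+$ are therefore $\omega$-admissible, with unchanged cost. If it never visits $I_1^+$, this holds for the whole path. So it costs at least $n-\max\{G(I_1),0\}$.

Likewise, a path avoiding $H_1$ costs at least $n-\max\{G(I_2),0\}$. By (10) and (11), neither kind of path is cheapest. ∎

Lemmas 6, 8 and 9 give $\langle n-g\rangle\ge c\lambda L\,\pi_8(\lambda)$. Together with (2) and (9), this completes the proof of the Theorem. ∎

**Numerical values.** The Theorem uses no conformal invariance. To turn it into numbers we need one more input.

- **(E)** At $p_c$, for $j=4$ and $j=8$, the probability of $j$ alternating arms to distance $R$ is $R^{-(j^2-1)/12+o(1)}$.

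Smirnov and Werner [14] derived these exponents from the convergence of percolation interfaces to $\mathrm{SLE}_6$, then known on the triangular lattice. For bond percolation on the square lattice, this convergence is the case of cluster weight one in the recent preprint [15]. Only the following statement depends on (E).

**Corollary.** *Given (E), on taking $L\to\infty$ and then $p\uparrow p_c$,*
$$E_B=(p_c-p)^{4/3+o(1)},\qquad\frac{\langle V_B\rangle}{v_g\langle g\rangle}-1=(p_c-p)^{13/3+o(1)}.$$

*Proof.* Kesten's relation $(p_c-p)\xi^2\pi_4(\xi)\asymp1$ [10] gives $\xi=(p_c-p)^{-4/3+o(1)}$.

Work at $p_c$, and let $\hat\pi_8\le\pi_8$ be the version of $\pi_8$ in which the dual arms share no face. Reeves and Sosoe [7] proved that all polychromatic colour sequences of a given length have comparable probabilities for such arms. Hence $\hat\pi_8(R)=R^{-21/4+o(1)}$. We check that $\pi_8$ has the same exponent.

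Fix a large $a$, and suppose that the arms defining $\pi_8(\rho,a\rho)$ exist. Suppose also that one sector lacks three face-disjoint dual crossings of $A(2\rho,a\rho/2)$. By Menger's theorem, at most two faces of this thinner annulus block all dual crossings of the sector. By duality, the two open arms are then joined by a chain of open paths and jumps across these faces.

Two of the three dual arms cross this chain at the same face. That face has six arms to distance $\rho/2$, except possibly at the dyadic scale of the other face. By (P2) and (P3), this has probability at most $Ca^2\rho^{-c}\log\rho$.

Thus $\pi_8(\rho,a\rho)\le2\hat\pi_8(2\rho,a\rho/2)$ for large $\rho$. Multiplying over $\rho=a^i$ and using (P2) gives
$$\pi_8(R)\le C(a)\,R^{C/\log a}\,\hat\pi_8(R).$$
Letting $a\to\infty$ shows that the exponents agree. Finally, $\xi^2\pi_8(\xi)=\xi^{-13/4+o(1)}=(p_c-p)^{13/3+o(1)}$. ∎

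## Discussion

The RRTN has no breakdown exponent of its own. Its breakdown field is of order $1/\xi$ and is asymptotically equal to that of the network in which every insulator is a reversible threshold element. This settles the comparison proposed in [1] and rules out a crossover towards directed percolation. It also confirms the observation of [1] that, for $p$ just below $p_c$, the field stays positive in large samples and has no $1/\ln L$ decay.

The two models do differ at every $p$ slightly below $p_c$, but by very little. For an isolated site to matter, the route through it must cost two bonds and every bypass at least three. This requires two metallic arms and three insulating arms on each side, which is the origin of the eight-arm probability in (3). Given (E), the relative difference has exponent $13/3$, and the difference of the breakdown fields has exponent $17/3$.

These are asymptotic statements for periodic transverse boundary conditions. They hold for all large $L$, and hence for every limit point as $L\to\infty$; we have not addressed the existence of that limit. They do not predict the slope of a fit over $0.3\le p\le0.5$, but given (E) they show that the slope $1.42$ found there cannot persist up to the threshold.

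## References

1. A. Kar Gupta and A. K. Sen, *Aspects of dielectric breakdown in a model for disordered nonlinear composites*, arXiv:cond-mat/9706150.
2. S. S. Manna and B. K. Chakrabarti, Phys. Rev. B **36**, 4078 (1987).
3. P. D. Beale and P. M. Duxbury, Phys. Rev. B **37**, 2785 (1988).
4. J. T. Chayes, L. Chayes and R. Durrett, J. Stat. Phys. **45**, 933 (1986).
5. C.-L. Yao, *Convergence of limit shapes for 2D near-critical first-passage percolation*, arXiv:2104.01211.
6. V. H. Can, S. Nakajima and V. Q. Nguyen, *Lipschitz-continuity of time constant in generalized first-passage percolation*, Stochastic Process. Appl. (2024).
7. L. Reeves and P. Sosoe, *Equivalence of polychromatic arm probabilities on the square lattice*, arXiv:2009.07029.
8. J. van den Berg and H. Kesten, Ann. Appl. Probab. **3**, 56 (1993).
9. S. Roux and H. J. Herrmann, Europhys. Lett. **4**, 1227 (1987).
10. H. Kesten, Commun. Math. Phys. **109**, 109 (1987).
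11. P. Nolin, Electron. J. Probab. **13**, 1562 (2008).
12. H. Kesten, V. Sidoravicius and Y. Zhang, Electron. J. Probab. **3**, paper 10 (1998).
13. H. Kesten, *Aspects of first passage percolation*, Lecture Notes in Math. **1180** (Springer, 1986).
14. S. Smirnov and W. Werner, Math. Res. Lett. **8**, 729 (2001).
15. OpenAI, *Square-lattice FK interfaces and nested loops for $1\le q<4$*, preprint (September 2026), github.com/openai/math.
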